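\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\cl}{Cl_2}
\DeclareMathOperator{\li}{Li_2}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ee}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sylvester waves and deformed zeros of the dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Sylvester's first wave, the polynomial part of the restricted partition function $p_N(n)$, gives the asymptotics of $p_N(n)$ up to a sharp threshold $N\approx 37.05\sqrt n$. More generally, for $n=O(N^2)$ we find the asymptotics of each fixed wave and of the error after any fixed number of waves. Besides the next wave, this error contains a sum over deformed zeros of the dilogarithm on its various branches, with multiplicities that are again restricted partition numbers.
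\end{abstract}

\section{Introduction}

Let $p_N(n)$ count the partitions of $n$ into at most $N$ parts. Its generating function is $1/(q)_N$, where $(q)_N:=(1-q)\cdots(1-q^N)$. Summing residues gives Sylvester's decomposition \cite{Syl82} into \emph{waves},
\begin{equation}\label{waves}
p_N(n)=\sum_{k=1}^N W_k(N,n),\qquad W_k(N,n):=\sum_{\ord\xi=k}V_\xi,\qquad V_\xi:=-\res_{q=\xi}\frac{q^{-n-1}}{(q)_N},
\end{equation}
where $\xi$ runs over roots of unity. The first wave is a polynomial in $n$, and $W_1(N,n)\sim p_N(n)$ when $N$ is fixed. O'Sullivan \cite{OS18,OS20} discovered that when $n=O(N)$ the first wave instead oscillates, with an amplitude exponentially larger than $p_N(n)$, and that a zero of the dilogarithm is responsible. In this paper we locate the transition between these two behaviors. We also determine the remainder
\[
R_K(N,n):=p_N(n)-W_1(N,n)-\cdots-W_K(N,n)
\]
for every fixed $K\ge1$. The symbols $\log$, $\li$ and all fractional powers denote principal branches.

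\subsection{Main results}

\begin{theorem}\label{thmA}
There is a constant $\lambda_1$, with $37.03<\lambda_1^{-1/2}<37.06$, such that the following holds for large $N$. Write the integer $n\ge0$ as $n=\lambda_1N^2+\tau N$.
\begin{enumerate}
\item If $\tau\ge0$ then, with an absolute implied constant,
\[
W_1(N,n)=p_N(n)\Bigl(1+O\bigl(e^{-10\tau}+e^{-N/100}\bigr)\Bigr).
\]
\item Fix $\tau_0\ge0$. If $\tau\le\tau_0$ then, as $m$ runs from $n$ to $n+N$, the relative error $W_1(N,m)/p_N(m)-1$ takes a value above $ce^{-10\tau}$ and a value below $-ce^{-10\tau}$. Here $c>0$ depends only on $\tau_0$.
\end{enumerate}
\end{theorem}

So $W_1(N,n)\sim p_N(n)$ uniformly for $n\ge n_0(N)$ if and only if $(n_0(N)-\lambda_1N^2)/N\to+\infty$. It also follows that the last integer $n$ with $W_1(N,n)\le0$ is $\lambda_1N^2+O(N)$.

The branches of the dilogarithm are $\phi_{A,B}(w):=\li(w)+4\pi^2A+2\pi iB\log w$ for $A,B\in\Z$, and their zeros were classified in \cite{OS16a}. To describe $R_K$ we need a deformation of these zeros with a parameter $\lambda\ge0$:
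\begin{equation}\label{deform}
\phi_{-A,B}(w)=\lambda x^2\qquad\text{where}\qquad x=2\pi iB-\log(1-w).
\end{equation}
Put
\[
c_-(\lambda):=\frac1{4\pi^2}\inf_{a>0}\Bigl(\lambda a^2+\int_0^a\log(e^t-1)\,dt\Bigr),\qquad
c_+(\lambda):=\frac1{4\pi^2}\inf_{a>0}\Bigl(\lambda a^2+\frac{\pi^2}6-\li(-e^{-a})\Bigr).
\]
These are continuous increasing functions with $-\frac1{48}=c_-(0)\le c_-<0$ and $\frac1{24}=c_+(0)\le c_+<\frac1{16}$.

\begin{theorem}\label{thmB}
Let $\lambda\ge0$, $A\in\Z$ and $B\in\Z_{\ge1}$. Equation \eqref{deform} has a solution with $\Im w>0$ if and only if
\begin{equation}\label{cond}
\lambda B^2-B/2+c_-(\lambda)<A<\lambda(B+1/2)^2+c_+(\lambda).
\end{equation}
This solution is unique and simple.
\end{theorem}

For $\lambda=0$ we recover the zeros of \cite{OS16a} in the upper half plane. Let $x_{A,B}$ be the value of $x$ at the solution in Theorem \ref{thmB}. On the principal branch $A=B=0$, equation \eqref{deform} is Szekeres's equation $\li(1-e^{-x})=\lambda x^2$, and for $\lambda>0$ it has one positive solution $x=v$. Set
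\[
\LL(x):=2\lambda x-\log(1-e^{-x}),\qquad \Phi(\lambda):=\LL(v),\qquad \Psi_{A,B}(\lambda):=\Re\LL(x_{A,B}),
\]
with $\Phi(0):=0$, and with $\Psi_{A,B}(\lambda):=0$ when \eqref{cond} fails. We will see that
\[
\Psi(\lambda):=\max_{A\ge0,\ B\ge1}\Psi_{A,B}(\lambda)
\]
is positive, bounded and continuous. The constant $\lambda_1$ is the unique solution of $\Phi(\lambda)=\Psi(\lambda)$.

Now let $\lambda=n/N^2$. For $\xi=e^{2\pi ih/k}$ with $(h,k)=1$, let $\omega_\xi:=e^{\pi is(h,k)}$ with $s(h,k)$ the Dedekind sum, and let $\tilde\xi:=e^{2\pi ih'/k}$ with $hh'\equiv-1\bmod k$. Define
\begin{gather}
g_\xi(x):=\prod_{r=1}^k\bigl(1-\xi^{N+r}e^{-x/k}\bigr)^{1/2-r/k},\qquad
T_\xi(x):=\frac{\omega_\xi\,\xi^{-n}}{2\pi\sqrt k\,N^2}\cdot\frac{x\,g_\xi(x)}{\sqrt{\LL'(x)}}\,e^{N\LL(x)/k},\label{T}\\
Z_\xi:=\sum_{A,B}p_B(A)\,\tilde\xi^{A}\,T_\xi(x_{A,B}).\label{Z}
\end{gather}
The sum \eqref{Z} is over the finitely many $A\ge0$, $B\ge1$ with $\Psi_{A,B}(\lambda)\ge\Psi(\lambda)/2$. When $n=0$ we read $T_\xi(v)$ as $0$.

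\begin{theorem}\label{thmC}
Fix $\Lambda>0$, $K\ge1$ and a root of unity $\xi$ of order $k$. As $N\to\infty$, uniformly for $0\le n\le\Lambda N^2$,
\begin{align}
V_\xi&=T_\xi(v)-Z_\xi-\overline{Z_{\bar\xi}}+O\Bigl(N^{-3}e^{N\max\{\Phi(\lambda),\,\Psi(\lambda)\}/k}\Bigr),\label{mainV}\\
R_K(N,n)&=\sum_{\ord\zeta=K+1}T_\zeta(v)+2\Re Z_1+O\Bigl(N^{-3}e^{N\max\{\Phi(\lambda)/(K+1),\,\Psi(\lambda)\}}\Bigr).\label{mainR}
\end{align}
\end{theorem}

\begin{cor}\label{corD}
In the same range,
\[
\max_{n\le m\le n+N}|R_K(N,m)|\asymp N^{-2}\exp\Bigl(N\max\Bigl\{\frac{\Phi(\lambda)}{K+1},\ \Psi(\lambda)\Bigr\}\Bigr).
\]
\end{cor}

Thus further waves improve the approximation until $K+1\ge\Phi(\lambda)/\Psi(\lambda)$, and no fixed number of them does better than this. The term $T_\xi(v)$ is the contribution of $\xi$ in the circle method. By \eqref{mainV}, every fixed wave stops following its circle method term at the same point $\lambda=\lambda_1$.

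Section \ref{prelim} collects some identities, and Theorem \ref{thmB} is proved in Section \ref{zeros}. After the preparations in Sections \ref{paths} and \ref{product}, we prove Theorem \ref{thmC} and its corollary in Section \ref{asym}, and Theorem \ref{thmA} in Section \ref{thresh}.

\subsection{Earlier work}

Szekeres \cite{Sze51,Sze53} found the asymptotics of $p_N(n)$; see also \cite{Can97}. In our notation,
\begin{equation}\label{szek}
p_N(n)=T_1(v)\bigl(1+O(1/N)\bigr)
\end{equation}
for $\lambda$ in compact subsets of $(0,\infty)$. In \cite[p.~108]{Sze51} he suggested that the waves for $N=n$ should match the terms of the Hardy--Ramanujan--Rademacher series. Rademacher \cite[p.~302]{Rad73} made a similar conjecture for the partial fraction coefficients of $1/(q)_N$, which was disproved by Drmota and Gerhold \cite{DG14} and by O'Sullivan \cite{OS16b}.

O'Sullivan refuted Szekeres's suggestion in \cite{OS18}. In \cite{OS20} he obtained the complete asymptotic expansion of each fixed wave for $n=O(N)$. It is governed by the zero
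\begin{equation}\label{w0}
w_0\approx0.9161978162-0.1824588972\,i
\end{equation}
of $\phi_{0,-1}$, whose conjugate corresponds to our $x_{0,1}$ at $\lambda=0$. In the other direction, he proved in \cite{OS18} that $W_1+\cdots+W_{100}\sim p_N(n)$ for $0.2\le\lambda\le2.9$. Referring to \cite{Sze51}, he expected the first wave alone to suffice in a much larger range. Theorem \ref{thmA} shows that this range is $\lambda>\lambda_1\approx0.00073$.

Using the saddle-point method at distance $O(1/N)$ from a root of unity goes back, in this problem, to \cite{DG14,OS20}. Two zeros on further branches appear in \cite{OS16b}, in sums over particular families of poles. Our Proposition \ref{recip} is a relative of the reciprocity formulas of Bettin and Drappeau \cite{BD22}, and Section \ref{paths} uses the standard mountain pass argument \cite{AR73}. We give proofs of both.

\section{Some properties of the phase functions}\label{prelim}

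We always write $x=a+iy$. For $B\ge0$ let $\Sigma_B$ be the strip $2\pi B<y<2\pi(B+1)$. The functions
\[
\ell(x):=\log(1-e^{-x}),\qquad G(x):=\frac{\pi^2}6-\li(e^{-x})
\]
are holomorphic on $\Sigma_B\cup\{a>0\}$, and $G'=-\ell$. On the edges of $\Sigma_B$ we take boundary values from inside the strip. Put
\[
f_A(x):=\lambda x+\frac{G(x)-4\pi^2A}x,\qquad \Delta(x):=G(x)+x\ell(x)-\lambda x^2,\qquad H_A:=\Re f_A,\qquad L:=\Re\LL.
\]
Direct computation gives
\begin{equation}\label{der}
(xf_A)'=\LL,\qquad x^2f_A'=4\pi^2A-\Delta,\qquad \Delta'=-x\LL',\qquad \Im\LL'(x)=\frac{e^a\sin y}{|e^x-1|^2}.
\end{equation}
The saddle-points of $f_A$ are therefore the solutions of $\Delta(x)=4\pi^2A$. At a saddle-point
\begin{equation}\label{sad}
f_A=\LL,\qquad f_A''=\LL'/x.
\end{equation}
A simple saddle-point $x$ varies smoothly with $\lambda$, and
\begin{equation}\label{vary}
\frac{dx}{d\lambda}=-\frac{x}{\LL'(x)},\qquad \frac{d}{d\lambda}\LL(x)=x.
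\end{equation}

The substitution $w=1-e^{-x}$ maps the lower half of $\Sigma_B$ conformally onto $\Im w>0$. Euler's relation $\li(w)+\li(1-w)=\pi^2/6-\log w\log(1-w)$ turns $\Delta(x)=4\pi^2A$ into \eqref{deform}. So Theorem \ref{thmB} is a statement about the saddle-points of $f_A$ in the lower half of $\Sigma_B$.

For $a>0$ we have
\begin{equation}\label{fint}
f_0(x)=\lambda x-\int_0^1\log(1-e^{-tx})\,dt.
\end{equation}
Hence $f_0''>0$ on $(0,\infty)$. For $\lambda>0$ the minimum of $f_0$ there is $\Phi(\lambda)=f_0(v)$, where $\int_0^1t(e^{tv}-1)^{-1}dt=\lambda$. Also by \eqref{fint}, the function $H_0(v+iy)$ has a strict global maximum at $y=0$.

Let $\cl(y):=\sum_{m\ge1}m^{-2}\sin my$ be Clausen's function. Its maximum is $\kappa:=\cl(\pi/3)<1.015$. For $iy\in\Sigma_B$ and $t=y-2\pi B$ we have $G(iy)=t(2\pi-t)/4+i\cl(y)$ and $\Im\ell(iy)=(\pi-t)/2$. It follows that
\begin{equation}\label{axis}
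H_A(iy)=\frac{\cl(y)}y,\qquad \Re\Delta(iy)=\Bigl(\lambda+\frac14\Bigr)y^2-\pi^2B(B+1).
\end{equation}

The imaginary axis cuts the two edges and the middle line of $\Sigma_B$ into six half-lines. On each of them $\theta:=\Im\ell$ is constant. It equals $\pi$ on the left half of the lower edge, $-\pi$ on the left half of the upper edge, and $0$ on the other four.

\begin{lemma}\label{lines}
On each of these half-lines put $E(a):=\Re G(x)+\lambda|x|^2-\theta y$. Then $E'=L$ and
\begin{equation}\label{lineeq}
\Delta=E-xL,\qquad H_A=\frac a{|x|^2}\bigl(E-4\pi^2A\bigr),\qquad y\frac{\partial H_A}{\partial a}-a\frac{\partial H_A}{\partial y}=\frac yaH_A.
\end{equation}
\end{lemma}

\begin{proof}
Since $G$ is real at $a=0$ and $G'=-\ell$, we have $\Im G=-\theta a$. This gives all but the last identity. It also gives $\Im(xf_A)=a(2\lambda y-\theta)=a\Im\LL$, which says that $\Im(\LL-f_A)=yH_A/a$. Now use $\LL-f_A=xf_A'$.
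\end{proof}

On the left half of either edge, $\Re G=\int_0^{|a|}\log(e^t-1)\,dt\ge-\pi^2/12$.

\section{Deformed zeros of the dilogarithm}\label{zeros}

We prove Theorem \ref{thmB} together with the following complement.

\begin{prop}\label{heights}
Let $B\ge1$. On $[2\pi B,2\pi(B+1)]$ the function $\cl(y)/y$ attains its maximum $\beta_B<\kappa/(2\pi B)$ at a single point $y_B$, and $2\pi B<y_B<2\pi B+\pi/3$.
\begin{enumerate}
\item If \eqref{cond} holds then $0<\Psi_{A,B}\le\beta_B$.
\item At every saddle-point of $f_A$ in $\Sigma_B$, other than $x_{A,B}$, we have $H_A\le0$.
\item For $A\ge0$, the point $x_{A,B}$ exists and is purely imaginary exactly when $\lambda$ equals
\[
\lambda_{A,B}:=\pi^2\bigl(4A+B(B+1)\bigr)/y_B^2-1/4>0.
\]
In that case $x_{A,B}=iy_B$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmB} and Proposition \ref{heights}]
Let $S$ and $S'$ be the open lower and upper halves of $\Sigma_B$. We first find where $\Delta$ is real. Along a curve $ay=p$, with $p$ a real constant, the differential $x\,dx=\frac12d(a^2-y^2)$ is real, and it is negative as $y$ increases. So by \eqref{der} the derivative of $\Im\Delta$ with respect to $y$ along this curve is positive in $S$ and negative in $S'$.

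On the edges and the middle line, $\Im\Delta=-yL$ by \eqref{lineeq}. On the edges, $L>0$ exactly when $a>-a_-$, where $\log(e^{a_-}-1)+2\lambda a_-=0$. (At $a=0$ we read $L$ as $+\infty$.) On the middle line, $L<0$ exactly when $a<a_+$, where $\log(1+e^{-a_+})=2\lambda a_+$. Both $a_-$ and $a_+$ are positive, and $a_+=\infty$ if $\lambda=0$.

Hence the curve $ay=p$ contains one zero of $\Im\Delta$ in $S$ if
\[
-2\pi Ba_-<p<(2B+1)\pi a_+,
\]
and none otherwise. These zeros form a smooth arc $\mathcal C$, parameterized by $p$, running from $-a_-+2\pi iB$ to $a_++(2B+1)\pi i$. Along $\mathcal C$ the differential $d\Delta$ is real, so \eqref{der} gives
\begin{equation}\label{along}
dp=\Im(x\,dx)=\frac{\Im\LL'}{|\LL'|^2}\,d\Delta,\qquad dL=-\Re(1/x)\,d\Delta.
\end{equation}
Therefore $\Delta$ increases strictly along $\mathcal C$. At each end $L=0$, so that $\Delta=E$, and $E$ takes there its infimum on the half-line in question. These two values are $4\pi^2$ times the two bounds in \eqref{cond}. For $\lambda=0$ the second end is at infinity, where $L\to0$ and $\Delta\to\pi^2/6=4\pi^2c_+(0)$. Since $\Delta'\ne0$ in $S$, Theorem \ref{thmB} follows.

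By \eqref{along}, $L$ increases along $\mathcal C$ while $p<0$ and decreases while $p>0$. So $L>0$ on $\mathcal C$, with its maximum where $\mathcal C$ crosses the imaginary axis. Call this point $iy_B$. The derivative of $\cl(y)/y$ is $-\Im\Delta(iy)/y^2$ by \eqref{der} and \eqref{axis}, so $y_B$ is its only zero in $(2\pi B,2\pi B+\pi)$. Clausen's function is positive on this interval, decreasing after $2\pi B+\pi/3$, and non-positive on the rest of the period. This proves the claims about $y_B$, and (i) follows from \eqref{sad}. Part (iii) follows from \eqref{axis}, with $\lambda_{A,B}>0$ because $(B+1/6)^2<B(B+1)$.

In the same way the zeros of $\Im\Delta$ in $S'$ form an arc, parameterized by $p$, with $L=0$ at both ends. Here $\Im\LL'<0$, so by \eqref{along} $L$ first decreases and then increases. Thus $L<0$ on this arc. On the middle line, $\Im\Delta=0$ forces $L=0$. This proves (ii).
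\end{proof}

\section{Paths through the saddle-points}\label{paths}

In this section fix $\lambda\ge0$ and integers $A\ge0$, $B\ge1$. Put $H:=H_A$, $P:=2\pi iB$ and $P':=2\pi i(B+1)$. Then $H$ is continuous on $\overline{\Sigma}_B$, smooth except at $P$ and $P'$, and zero at these two points. A \emph{crossing} means a path in $\overline{\Sigma}_B$ from $P$ to $P'$.

\begin{prop}\label{pass}
If \eqref{cond} fails, then for every $c>0$ there is a crossing on which $H<c$.

If \eqref{cond} holds, then there is a crossing that goes straight through $x_{A,B}$ in the direction $if_A''(x_{A,B})^{-1/2}$ and has $H<\Psi_{A,B}$ at all its other points. No crossing has $H<\Psi_{A,B}$ throughout. Moreover $\Re x_{A,B}<2\pi B$.
\end{prop}

Suppose first that $x\in\overline{\Sigma}_B$ has $a\ge2\pi B$. Then $|x|\le\sqrt5\,a$, and \eqref{der} gives
\begin{equation}\label{far}
|x|^2\frac{\partial H}{\partial y}=\Bigl(4\pi^2A-\frac{\pi^2}6\Bigr)\frac{2ay}{|x|^2}+\epsilon
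\qquad\text{with}\qquad|\epsilon|\le\Bigl|G+x\ell-\frac{\pi^2}6\Bigr|\le\frac{1+|x|}{e^a-1}<\frac1a.
\end{equation}
The main term has absolute value at least $\frac{\pi^2}6\cdot\frac{4\pi}{5a}>\frac4a$. So $\partial H/\partial y\ne0$ in this region, which proves the last claim of the proposition.

Put $A^\sharp:=\lambda(B+1)^2+(B+1)/4$, and let $\RR$ be the rectangle $\{x\in\overline{\Sigma}_B:-\rho\le a\le2\pi B\}$. If $A>A^\sharp$ we take $\rho=0$; in this case \eqref{cond} fails. If $A\le A^\sharp$ we take $\rho$ so large that $H<0$ for $a\le-\rho$. This is possible because $G(x)=x^2/2+O(|x|)$ as $a\to-\infty$.

\begin{lemma}\label{boundary}
Let $x\in\partial\RR$.
\begin{enumerate}
\item If $H(x)>0$, there is $z\in\RR$ with $\nabla H(x)\cdot(z-x)<0$.
\item If $H(x)\le0$ and $A\le A^\sharp$, then $x$ is joined to $P$ or $P'$ by an arc of $\partial\RR$ on which $H\le0$.
\end{enumerate}
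\end{lemma}

\begin{proof}
We go around $\partial\RR$, using \eqref{lineeq}.

On the two edges with $a>0$ we have $E'=L>0$, and $a/|x|^2$ is increasing since $a\le y$. So $\partial H/\partial a>0$ wherever $H>0$, and the set where $H\le0$ is an interval beginning at $P$ or $P'$. On the right side of $\RR$ we have $\partial H/\partial y\ne0$ by \eqref{far}. From any point of this side we may therefore descend to a corner. This proves both claims for $a>0$.

If $A>A^\sharp$, only the imaginary side remains. There \eqref{der} and \eqref{axis} give
\[
y^2\,\partial H/\partial a=\Re\Delta(iy)-4\pi^2A\le4\pi^2(A^\sharp-A)<0.
\]

Now let $A\le A^\sharp$. On the upper edge with $a<0$ we have $E\ge-\pi^2/12+\lambda y^2+\pi y>4\pi^2A^\sharp$. So $H<0$ there, as well as on the left side of $\RR$. On the lower edge with $a<0$, the function $E'=L$ is increasing. Hence the set where $H>0$, which is the set where $E<4\pi^2A$, is an interval or empty. This completes (ii). At a point of that interval with $\partial H/\partial a\ne0$ we descend along the edge. If $\partial H/\partial a=0$, then $\partial H/\partial y=-yH/a^2<0$ and we descend upwards into $\RR$.
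\end{proof}

\begin{proof}[Proof of Proposition \ref{pass}]
Suppose \eqref{cond} fails. Let $c_0$ be the infimum of $\max_\gamma H$ over crossings $\gamma$ in $\RR$, and assume $c_0>0$. By Proposition \ref{heights}(ii) and Lemma \ref{boundary}(i), every point of the compact set $\mathcal K:=\{x\in\RR:H(x)\ge c_0/2\}$ has a direction of descent in $\RR$. As $\RR$ is convex, a partition of unity gives a continuous vector field $X$, vanishing near $P$ and $P'$, with $x+X(x)\in\RR$ everywhere and $\nabla H\cdot X\le-b<0$ on $\mathcal K$. For small $t>0$, the map $x\mapsto x+tX(x)$ lowers $H$ by at least $bt/2$ on $\mathcal K$ and sends the rest of $\RR$ into $\{H<3c_0/4\}$. Applying it to a nearly optimal crossing gives a contradiction. So $c_0=0$.

Suppose \eqref{cond} holds, and put $c:=\Psi_{A,B}>0$. Then $A\le A^\sharp$ and $x_{A,B}$ is an interior point of $\RR$. On each component of $\{x\in\RR:H(x)<c\}$, the harmonic function $H$ attains its minimum at a point of $\partial\RR$. By Lemma \ref{boundary}(i) this minimum is at most $0$. By Lemma \ref{boundary}(ii) the component contains $P$ or $P'$.

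The two valleys at the simple saddle-point $x_{A,B}$ cannot be joined within $\{x\in\overline{\Sigma}_B:H(x)<c\}$. Otherwise a closed curve through $x_{A,B}$, with $H\le c$ on it, would enclose one of the two hills, against the maximum principle. So one valley leads to $P$ and the other to $P'$, and every crossing reaches height $c$.

It remains to check the direction, which is one of $\pm if_A''(x_{A,B})^{-1/2}$. By \eqref{der} and \eqref{sad}, $f_A''(x_{A,B})$ is a quotient of two numbers in the upper half plane. It is never on $(-\infty,0]$, so its principal square root is continuous in $\lambda$. The crossing we have found can be adjusted to any small change in $\lambda$. Hence the sign is locally constant on the set of $\lambda$ satisfying \eqref{cond}. This set is an interval containing $\lambda_{A,B}$. At $\lambda=\lambda_{A,B}$ the imaginary axis is a crossing with its only maximum at the saddle-point, and $\Re f_A''(iy_B)=\cot(y_B/2)/(2y_B)>0$. So the sign is $+$.
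\end{proof}

\begin{cor}\label{cont}
The functions $\Psi_{A,B}$ with $A\ge0$, $B\ge1$, and the function $\Psi$, are continuous on $[0,\infty)$. Also $0<\Psi<\kappa/(2\pi)$.
\end{cor}

\begin{proof}
By Proposition \ref{pass}, $\Psi_{A,B}=\inf_\gamma\max_\gamma H_A$ over all crossings, so it is upper semicontinuous. It is non-negative, and it is smooth on the open set where it is positive. Hence it is continuous. For bounded $\lambda$, only finitely many $\Psi_{A,B}$ exceed a given positive number, by \eqref{cond} and Proposition \ref{heights}(i). Finally, for $B=2$ the interval \eqref{cond} has length greater than $1$ and a positive right end, so it contains an integer $A\ge0$.
\end{proof}

\section{The product $(q)_N$ near a root of unity}\label{product}

Fix $\xi=e^{2\pi ih/k}$ and put
\[
q:=\xi e^{-x/(kN)},\qquad \tilde q:=\tilde\xi e^{-4\pi^2N/(kx)}.
\]
The poles of $1/(q)_N$ lie on the imaginary $x$-axis. Apart from $x=0$ they have $|y|\ge2\pi$, since other fractions with denominator at most $N$ differ from $h/k$ by at least $1/(kN)$. The next result shows that a dual product of length $B$ removes the poles in $\Sigma_B$.

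\begin{prop}\label{recip}
Let $B\ge0$. Uniformly on compact subsets of $\Sigma_B\cup\{a>0\}$,
\begin{equation}\label{rec}
\frac{(\tilde q)_B}{(q)_N}=\omega_\xi\Bigl(\frac x{2\pi N}\Bigr)^{1/2}g_\xi(x)\exp\Bigl(\frac{NG(x)}{kx}\Bigr)\Bigl(1+O\Bigl(\frac1N\Bigr)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
First let $x$ lie in a compact subset of $\{a>0\}$, so that $\tilde q$ is exponentially small. The transformation law of the Dedekind eta function \cite{Rad73} states that
\[
\frac{(\tilde q)_\infty}{(q)_\infty}=\omega_\xi\Bigl(\frac x{2\pi N}\Bigr)^{1/2}\exp\Bigl(\frac{\pi^2N}{6kx}-\frac x{24kN}\Bigr).
\]
We also have
\[
\frac{(q)_\infty}{(q)_N}=\exp\Bigl(-\sum_{m\ge1}\frac{\xi^{mN}e^{-mx/k}}m\cdot\frac{q^m}{1-q^m}\Bigr).
\]
The terms with $m>\sqrt N$ are negligible, because $|q^m/(1-q^m)|\le kN/(ma)$. For $m\le\sqrt N$,
\[
\frac{q^m}{1-q^m}=\mathbf 1_{k\mid m}\frac{kN}{mx}+\sum_{r=1}^k\Bigl(\frac12-\frac rk\Bigr)\xi^{mr}+O\Bigl(\frac mN\Bigr).
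\]
Summing over $m$ gives \eqref{rec}.

Now we work on $\Sigma_B$, with $N$ in a fixed class modulo $k$. Call a sequence of functions \emph{regular} if it has the form
\[
C_N\exp\bigl(N\alpha(x)+\beta(x)+O(1/N)\bigr),
\]
uniformly on compact sets, with constants $C_N\ne0$ and with $\alpha,\beta$ holomorphic on $\Sigma_B$. Products and quotients of regular sequences are regular. We claim that the left side of \eqref{rec} is regular.

The zeros of $1-\xi^je^{-z/k}$ are $z=2\pi im$ with $m\equiv jh\bmod k$. Divide out the factors $z-2\pi im$ belonging to the zeros with $0\le m\le B$, and call the quotient $e_j(z)$. It depends only on $j\bmod k$ and has a holomorphic logarithm on $-2\pi<\Im z<2\pi(B+1)$. Then
\[
(q)_N=\prod_{j=1}^Ne_j\Bigl(\frac{jx}N\Bigr)\cdot\prod_{m=0}^B\Pi_m\qquad\text{with}\qquad
\Pi_m:=\prod_{\substack{1\le j\le N\\ jh\equiv m\bmod k}}\Bigl(\frac{jx}N-2\pi im\Bigr).
\]
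The first product is regular by Euler--Maclaurin summation, and $\Pi_0$ is clearly regular. For $m\ge1$, the indices in $\Pi_m$ are $r,r+k,\dots,r+(J-1)k$, where $1\le r\le k$, $r\equiv-mh'\bmod k$, and $J-N/k$ is constant. With $s:=2\pi imN/x$, the reflection formula gives
\[
\Pi_m=\frac1\pi\Bigl(\frac{kx}N\Bigr)^J\,\Gamma\Bigl(J+\frac{r-s}k\Bigr)\Gamma\Bigl(1-\frac{r-s}k\Bigr)\sin\frac{\pi(r-s)}k.
\]
Since $y>2\pi m$ we have $0<\Re(s/N)<1$, so Stirling's formula applies to both gamma factors. Their product is regular, as the total coefficient of $\log N$ is independent of $x$. The sine equals $e^{\pi i(r-s)/k}(1-\tilde q^{\,m})/(2i)$. Hence $\Pi_m/(1-\tilde q^{\,m})$ is regular, and the claim follows.

The left side of \eqref{rec} divided by the main term on the right is therefore regular. It is $1+O(1/N)$ on a disc in $\Sigma_B\cap\{a>0\}$. This forces its $\Re\alpha$ and $\Re\beta$ to be constant on the disc, so $\alpha$ and $\beta$ are constant on $\Sigma_B$. Thus \eqref{rec} holds on all compact subsets of $\Sigma_B$.
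\end{proof}

\section{Asymptotics of the waves}\label{asym}

By compactness it is enough to prove Theorem \ref{thmC} for $\lambda$ in a small neighborhood of a fixed $\lambda_0\ge0$. We shrink this neighborhood whenever necessary. Fix $\ee$ with $0<\ee\le\Psi(\lambda_0)/10$. For $\eta>0$ define
\[
I_\xi(\eta;s,t):=\frac{\xi^{-n}}{2\pi ikN}\int_{\eta+is}^{\eta+it}\frac{e^{N\lambda x/k}}{(q)_N}\,dx.
\]
This is a piece of Cauchy's integral for $p_N(n)$, and $I_\xi(\eta;-t,-s)=\overline{I_{\bar\xi}(\eta;s,t)}$. We show that $V_\xi$ corresponds to the short arc $|y|\le2\pi$, that $T_\xi(v)$ corresponds to a long arc, and that the sums $Z_\xi$ make up the difference.

\begin{lemma}\label{short}
For each sufficiently small $\eta>0$ we have $V_\xi=I_\xi(\eta;-2\pi,2\pi)+O(e^{\ee N/k})$.
\end{lemma}

\begin{proof}
We obtain $V_\xi$ by taking the same integral around the rectangle with corners $\eta\pm\pi i$ and $-2k\pm\pi i$. On its left side $|e^{N\lambda x/k}|\le1$ and
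\[
\log|(q)_N|\ge\sum_{j=1}^N\log(e^{2j/N}-1)\ge N\int_0^1\log(e^{2t}-1)\,dt=N\Bigl(1-\frac{G(2)}2\Bigr)>0.
\]
On its top side $G$ is positive and $H_0=a(\lambda+G/|x|^2)$, so $H_0<\ee$ if $\eta$ is small. Also $H_0(\eta+iy)<\ee$ for $\pi\le y\le2\pi$, by \eqref{axis} and continuity. Apply Proposition \ref{recip} with $B=0$ to these two segments, and treat their conjugates by symmetry.
\end{proof}

We use the saddle-point method in the following form. Let $\gamma$ be a path in $\Sigma_B\cup\{a>0\}$ that goes straight through a simple saddle-point $x_*$ of $f_A$ in the direction $if_A''(x_*)^{-1/2}$, with $H_A<H_A(x_*)$ elsewhere on $\gamma$. The Gaussian integral contributes the factor $i(2\pi k/N)^{1/2}f_A''(x_*)^{-1/2}$. For $x_*=v$ or $x_*=x_{A,B}$, \eqref{sad} gives $x_*^{1/2}f_A''(x_*)^{-1/2}=x_*\LL'(x_*)^{-1/2}$. So Proposition \ref{recip} yields
\begin{equation}\label{spm}
\frac{\xi^{-n}}{2\pi ikN}\int_\gamma\frac{(\tilde q)_B}{(q)_N}\,\tilde q^{A}e^{N\lambda x/k}\,dx=\tilde\xi^{A}\,T_\xi(x_*)\bigl(1+O(1/N)\bigr).
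\end{equation}
If such a path exists for $\lambda_0$, then \eqref{spm} holds uniformly for $\lambda$ near $\lambda_0$, since we may move the straight piece along with the saddle-point.

\begin{lemma}\label{long}
Let $Y$ be large enough in terms of $\lambda_0$ and $\ee$. For each $\eta>0$,
\[
I_\xi(\eta;-Y,Y)=T_\xi(v)\bigl(1+O(1/N)\bigr)+O\bigl(e^{(\lambda\eta+\ee)N/k}\bigr).
\]
\end{lemma}

\begin{proof}
If $\lambda_0>0$, move the path to the line $a=v$, where \eqref{spm} applies with $A=B=0$. On the two connecting segments $H_0\le\lambda\max\{\eta,v\}+\pi^2/(3Y)$. For large $Y$ this is at most $\max\{\lambda\eta+\ee,\ \Phi-G(v)/(2v)\}$, as required.

If $\lambda_0=0$, move the path instead to a fixed line $a=v'$ with $G(v')/v'<\ee/2$. For small $\lambda$ we then have $H_0\le\lambda\eta+\ee$ on the whole path. The term $T_\xi(v)$ also lies within the error. Indeed $\Phi(\lambda)\to0$ as $\lambda\to0$, and $v/\sqrt{\LL'(v)}\ll1/\lambda\le N^2$ when $n\ge1$.
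\end{proof}

\begin{lemma}\label{tail}
Let $\eta>0$ satisfy $\eta(\lambda_0+1)<\ee$, and let $Y$ be a sufficiently large multiple of $2\pi$. Then
\[
I_\xi(\eta;2\pi,Y)=Z_\xi+O\bigl(N^{-3}e^{N\Psi(\lambda)/k}\bigr).
\]
\end{lemma}

\begin{proof}
Split the segment into the pieces $2\pi B\le y\le2\pi(B+1)$. On the $B$th piece write
\[
\frac1{(q)_N}=\frac{(\tilde q)_B}{(q)_N}\sum_{A\ge0}p_B(A)\,\tilde q^{A}.
\]
Here $|\tilde q|\le e^{-bN}$ for some $b>0$, while the first factor is $e^{O(N)}$. So the terms with $A$ beyond a large constant contribute $O(1)$. Finitely many pairs $(A,B)$ remain, and we may assume that they include all those in \eqref{Z}.

For each pair, take a crossing from Proposition \ref{pass} at $\lambda=\lambda_0$. Extend it along the edges so that it runs from $\eta+2\pi iB$ to $\eta+2\pi i(B+1)$. On the added segments $H_A\le H_0\le\eta(\lambda_0+1)<\ee$, by \eqref{lineeq}. Since $H_A$ is continuous on the closed strip, we may push the path slightly into $\Sigma_B$, keeping its endpoints. By Proposition \ref{recip} and Cauchy's theorem, the term belonging to $(A,B)$ may be integrated along this path.

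If $\Psi_{A,B}(\lambda_0)\le\ee$, the path can be chosen with $H_A<2\ee$ and the term is $O(e^{2\ee N/k})$. Otherwise \eqref{spm} shows that it is $p_B(A)\tilde\xi^AT_\xi(x_{A,B})(1+O(1/N))$. By Corollary \ref{cont}, all pairs in \eqref{Z} are of the second kind. The other pairs of the second kind have $\Psi_{A,B}<\Psi/2$ and lie within the error.
\end{proof}

\begin{lemma}\label{minor}
Let $\delta>0$. If $M$ is large enough, and then $Y$ is large enough,
\[
p_N(n)=\sum_{k\le M}\ \sum_{\ord\xi=k}I_\xi(k\delta;-Y,Y)+O\bigl(e^{(\lambda\delta+\ee)N}\bigr).
\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula on the circle $q=e^{-\delta/N+it}$, where $|q^{-n}|=e^{\lambda\delta N}$. The displayed terms come from the arcs $|t-2\pi h/k|\le Y/(kN)$, which are disjoint for large $N$. Off these arcs, $mt$ has distance at least $Y/N$ from $2\pi\Z$ for every $m\le M$. Hence $|1-q^m|\ge Y/(\pi N)$ for these $m$, and
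\[
-\log|(q)_N|\le\sum_{m\ge1}\frac1m\Bigl|\sum_{j=1}^Nq^{jm}\Bigr|\le\sum_{m\le M}\frac{2\pi N}{mY}+\sum_{m>M}\frac N{m^2\delta}\le\ee N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For small $\eta$ and large $Y\in2\pi\Z$, Lemmas \ref{short} and \ref{tail} give
\begin{equation}\label{diff}
I_\xi(\eta;-Y,Y)-V_\xi=Z_\xi+\overline{Z_{\bar\xi}}+O\bigl(N^{-3}e^{N\Psi(\lambda)/k}\bigr).
\end{equation}
With Lemma \ref{long} this proves \eqref{mainV}.

For \eqref{mainR}, choose $\delta$ so small that $\lambda\delta\le\ee$ and that \eqref{diff} applies with $\eta=k\delta$ for all $k\le K$. Then choose $M>K$ and $Y$ as in Lemma \ref{minor}, and subtract the first $K$ waves from its formula. By \eqref{diff}, the root $\xi=1$ leaves $2\Re Z_1+O(N^{-3}e^{N\Psi})$, and the roots of order $2,\dots,K$ leave $O(e^{N\Psi/2})$. Lemma \ref{long} evaluates the terms with $K<k\le M$. Of these, only $k=K+1$ can exceed the error in \eqref{mainR}.
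\end{proof}

For $\lambda_0>0$ and small $\ee$, Lemmas \ref{long} and \ref{minor} also give a proof of \eqref{szek}.

\begin{proof}[Proof of Corollary \ref{corD}]
Again let $\lambda$ be near $\lambda_0$. We may discard the main terms of \eqref{mainR} whose exponential rate at $\lambda_0$ is not maximal. By \eqref{vary}, replacing $n$ by $n+j$ with $0\le j\le N$ multiplies each remaining $T_\xi(x)$ by
\begin{equation}\label{shift}
\xi^{-j}e^{jx/(kN)}\bigl(1+O(1/N)\bigr).
\end{equation}
This gives the upper bound.

Suppose the lower bound fails along a sequence with $\lambda\to\lambda_0$. Divide the terms at $j=0$ by the claimed order of magnitude. They are then bounded, and the largest is bounded away from zero. On a subsequence they tend to limits $c_\zeta$ and $c_{A,B}$, not all zero. By \eqref{shift},
\[
\sum_{\ord\zeta=K+1}c_\zeta\,\zeta^{-r}e^{tv/(K+1)}+\sum_{A,B}\Bigl(c_{A,B}e^{tx_{A,B}}+\overline{c_{A,B}}\,e^{t\overline{x_{A,B}}}\Bigr)=0
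\]
for every $t\in[0,1]$ and every residue $r\bmod(K+1)$. The $x_{A,B}$ are distinct points of the upper half plane and $v$ is real. Linear independence of exponentials, and of the characters $r\mapsto\zeta^{-r}$, forces all the limits to vanish. This is a contradiction.
\end{proof}

\section{The threshold for the first wave}\label{thresh}

\begin{lemma}\label{small}
For $0\le\lambda\le1/200$ we have $\Psi=\Psi_{0,1}>0.068$, while all other $\Psi_{A,B}$ with $A\ge0$ are below $0.054$. On $(0,1/200]$ we have $\Phi'-\Psi'>10$, and for $\lambda\ge1/200$ we have $\Phi-\Psi>0.01$. So $\Phi=\Psi$ has a unique solution $\lambda_1$. It satisfies $37.03<\lambda_1^{-1/2}<37.06$.
\end{lemma}

\begin{proof}
The value \eqref{w0} from \cite{OS16a} gives, at $\lambda=0$,
\[
x_{0,1}=x_0\approx1.60553+7.42343i,\qquad \Psi_{0,1}(0)=-\log|w_0|\approx0.0680762.
\]
Let $\lambda\le1/200$. Since $\lambda_{0,1}>18/49-1/4>0.1$, Proposition \ref{heights}(iii) shows that $\Re x_{0,1}$ stays positive. Then \eqref{vary} and Proposition \ref{pass} give $0<\Psi_{0,1}'<2\pi$.

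For $B\ge3$ we have $\Psi_{A,B}<\kappa/(6\pi)<0.054$. For $B\le2$, \eqref{cond} excludes $A\ge1$. For $(A,B)=(0,2)$, use the crossing with corners $4\pi i$, $2+4\pi i$, $2+6\pi i$, $6\pi i$. It shows that
\[
\Psi_{0,2}\le2\lambda+\frac{\pi^2/3}{(4\pi)^2}+\frac{\li(e^{-2})}{4\pi}<0.044.
\]

The equation $\lambda=v^{-2}\int_0^vt(e^t-1)^{-1}dt$ has a decreasing right side, which exceeds $1/200$ at $v=17$. Hence $\Phi'=v>17$ and $\Phi'-\Psi'>10$. As $\Phi$ is the minimum of $f_0$ and $v>17$, we also have
\begin{equation}\label{Phi}
\bigl|\Phi(\lambda)-\pi\sqrt{2\lambda/3}\bigr|<10^{-8}\qquad(\lambda\le1/200).
\end{equation}
Since $\Phi$ is increasing, it exceeds $0.18$ for $\lambda\ge1/200$, whereas $\Psi<\kappa/(2\pi)<0.162$. As $\Phi(0)<\Psi(0)$, there is exactly one solution $\lambda_1$.

To locate it, let $\lambda\le0.00075$. On the disc $|x-x_0|\le0.03$ we have $|x|<7.63$ and $|e^x-1|<4.81$, so $|x/\LL'(x)|<40$. By \eqref{vary}, $x_{0,1}$ stays in this disc and
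\[
|\Psi(\lambda)-\Psi(0)-\lambda\Re x_0|\le20\lambda^2.
\]
With \eqref{Phi} this gives $\Psi<0.06926<\Phi$ at $\lambda=37.03^{-2}$, and $\Phi<0.06922<\Psi$ at $\lambda=37.06^{-2}$.
\end{proof}

Large values of $\lambda$ are handled by a direct estimate.

\begin{lemma}\label{large}
There is an absolute constant $\Lambda$ such that $|R_1(N,n)|\le e^{-N}p_N(n)$ whenever $N\ge24$ and $n\ge\Lambda N^2$.
\end{lemma}

\begin{proof}
Assume $\lambda\ge1$ and write $z=s+it$. Then $2\pi iR_1$ is the integral of $e^{nz}/(e^{-z})_N$ around the rectangle
\[
|s|\le1/(\lambda N),\qquad \pi/N\le t\le2\pi-\pi/N.
\]
On it $|e^{nz}|\le e^N$ and $|1-e^{-jz}|\ge e^{-1/2}\max\{j|s|,2|\sin(jt/2)|\}$ for $1\le j\le N$. On the horizontal sides this maximum is at least $j/N$. On the vertical sides it is at least $j/(\lambda N)$. Moreover
\[
\sum_{j=1}^N\sin^2\frac{jt}2\ge\frac N2-\frac1{2\sin(\pi/(2N))}\ge\frac N6,
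\]
so at least $N/12$ indices have $\sin^2(jt/2)\ge1/12$. For these the maximum is at least $j/(2N)$. Using $N!\ge(N/e)^N$, we obtain $|R_1|\le C^N\lambda^{11N/12}$ with $C$ absolute. On the other hand,
\[
p_N(n)\ge\frac1{N!}\binom{n+N-1}{N-1}\ge\frac{\lambda^{N-1}}N.
\]
The lemma follows on taking $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $\lambda_1\le\lambda\le\Lambda$, equations \eqref{mainR} and \eqref{szek} give
\[
R_1(N,n)/p_N(n)\ll e^{-N(\Phi-\Psi)}+e^{-N\Phi/2}.
\]
Here $\Phi>0.068$ and $N(\lambda-\lambda_1)=\tau$. So (i) follows from Lemmas \ref{small} and \ref{large}.

In the range of (ii), Lemma \ref{small} and \eqref{mainR} give
\[
W_1(N,m)-p_N(m)=-2\Re T_1(x_{0,1})+O\bigl(N^{-3}e^{N\Psi}\bigr),
\]
with the right side evaluated at $m/N^2$. By \eqref{shift}, as $m$ runs from $n$ to $n+N$ the argument of $T_1(x_{0,1})$ moves in steps of size $O(1/N)$ through an angle $\Im x_{0,1}+O(1/N)>2\pi$. So the difference takes values of both signs that have size $\gg N^{-2}e^{N\Psi(\lambda)}$.

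If $\lambda\ge10^{-4}$ then $p_N(m)\ll N^{-2}e^{N\Phi(\lambda)}$ by \eqref{szek}, and $N(\Psi-\Phi)\ge-10\tau-O_{\tau_0}(1)$ by Lemma \ref{small}. If $\lambda<10^{-4}$, then \eqref{szek}, \eqref{Phi} and the monotonicity of $p_N$ give $p_N(m)\ll e^{0.03N}$. In this case $\Psi>0.068$ and $-10\tau\le10\lambda_1N<0.01N$. Either way we obtain (ii).
\end{proof}

\section{Further remarks}

The threshold $\lambda_1$ cannot be reached by bounding the residues one at a time. For $N/2<k\le N$ and $\xi=e^{2\pi i/k}$ the pole is simple, and
\[
|V_\xi|=k^{-2}\prod_{j=1}^{N-k}\bigl(2\sin(\pi j/k)\bigr)^{-1}
\]
for every $n$; see \cite{OS16b}. When $2\pi N/k\to y_1\approx7.183$ this is $e^{(\beta_1+o(1))N}$ with $\beta_1\approx0.140$. At the threshold, however, $p_N(n)$ is only about $e^{0.069N}$. So the first wave gives the right asymptotics in a range where single omitted residues are exponentially larger than $p_N(n)$ itself.

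Infinitely many branches are needed in Theorem \ref{thmC}. By Proposition \ref{heights}, at $\lambda=\lambda_{A,1}$ the saddle-point $x_{A,1}$ has the greatest possible height $\beta_1$, and it alone dominates \eqref{Z}. This happens for every $A\ge0$. In particular $\Psi$ is not monotonic.

Formula \eqref{mainV} can be compared with the tables in \cite{OS18}. At $N=n=2000$ its main terms, summed over $\xi$, give approximately $4.4\times10^{53}$, $5.0\times10^{23}$ and $-8.3\times10^{13}$ for the first three waves. The tabulated values are $4.37\times10^{53}$, $4.98\times10^{23}$ and $-8.22\times10^{13}$. On the diagonal $N=n$, the condition $\lambda>\lambda_1$ says roughly that $n<1370$. This is consistent with the agreement that Szekeres saw for small $n$, and with its breakdown near $n=1480$ found in \cite{OS18}.

\end{document}
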